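\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{fact}{Fact}

\newcommand{\CC}{{\mathbb{C}}}

\begin{document}
\title[Combinatorial invariance of Nash adjacency]{A short proof of the combinatorial invariance of Nash adjacency for smooth surface germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla, Pe Pereira and Popescu-Pampu showed that the combinatorial type of a pair of prime divisors over a smooth point of a surface decides whether the arc space of one of them contains that of the other. In this paper we give a short and self-contained proof of their theorem. We reduce it to the exchange of two free points of one exceptional curve, and we carry out this exchange on a wedge by modifying a single local coordinate.
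\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to prove, using only classical facts about blow-ups and constructible sets, that the \emph{generalized Nash problem} for smooth surface germs is a combinatorial problem.

Let $E$ be a prime divisor over the origin of $\CC^2$, that is, an exceptional curve created by a sequence of point blow-ups. The arcs whose liftings meet $E$ form a subset $N_E$ of the space of arcs of $(\CC^2,0)$. Its Zariski closure $\overline{N}_E$ is the \emph{maximal divisorial set} of $E$, and an inclusion between two such sets is called a \emph{Nash adjacency}.

These notions make sense for any normal surface singularity. Nash \cite{Nash} predicted that there are no adjacencies between distinct components of the minimal resolution, and Fern\'andez de Bobadilla and Pe Pereira \cite{FP} proved it. Ishii \cite{Ish} raised the question for arbitrary divisors:

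\medskip
\emph{For which pairs $(E,F)$ of prime divisors does one have $\overline{N}_F\subset\overline{N}_E$?}
\medskip

Write $(E,F)\equiv(E',F')$ if the minimal sequences of blow-ups which create the two pairs have the same combinatorics (see Definition \ref{def:comb}). The following is the main theorem of Fern\'andez de Bobadilla, Pe Pereira and Popescu-Pampu \cite[Theorem 1.1]{FPP}:

\begin{theo}\label{theo:main}
Let $E,F,E',F'$ be prime divisors over the origin of $\CC^2$, with $(E,F)\equiv(E',F')$. Then $\overline{N}_F\subset\overline{N}_E$ if and only if $\overline{N}_{F'}\subset\overline{N}_{E'}$.
\end{theo}

As far as we know, the only proof in the literature is the one of \cite[Section 4.1]{FPP}. It starts from the main result of \cite{Bob}, by which an adjacency is equivalent to the existence of a single suitable algebraic \emph{wedge}, that is, one-parameter family of arcs. The wedge is extended to a proper map, whose Stein factorization gives a branched cover. This cover is transported by a diffeomorphism between neighborhoods of the two exceptional divisors, and it receives a new complex structure from the theorem of Grauert and Remmert. One then compares the resolutions of the old and the new normal surfaces, lifts the diffeomorphism to them and recovers a wedge.

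Our proof rests on three observations.
\begin{enumerate}
\item Two pairs of the same combinatorial type are connected by a sequence of \emph{swaps}, each of which exchanges two free points of one exceptional curve (see Lemma \ref{lem:trans}). The only diffeomorphisms needed are therefore of the form $(u,v)\mapsto(u,h(v))$, in one chart of one blow-up.
\item A swap acts on arcs as well as on divisors, so all the convergent arcs of $N_F$ can be transported. We do not need to know that one wedge is enough to produce an adjacency. This fact becomes a consequence of the proof (see Corollary \ref{cor:one}).
\item After blowing up its source, a wedge has the form $(w,v)\mapsto(w^e,v)$ at the exceptional points where the diffeomorphism interferes with holomorphy. Taking $(w,h(v))$ as a new chart there defines the new complex structure directly on a smooth surface (see Theorem \ref{theo:swap}).
\end{enumerate}
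In this way no singular surface appears, and we use neither approximation theorems, compactification of wedges, Stein factorization nor the theorem of Grauert and Remmert. No result of \cite{Bob} or \cite{FPP} is assumed.

Let us indicate which ideas come from earlier work. The approach through wedges is due to Lejeune-Jalabert \cite{LJ}. The idea of moving a wedge by a diffeomorphism which is holomorphic near finitely many points, and of then changing the complex structure of the source, is due to Fern\'andez de Bobadilla \cite[Section 6]{Bob}. It is also the basis of \cite{FPP}, whose proof ends, like ours, by contracting curves to obtain a smooth surface. Blowing up the source of a wedge is a standard device, used for instance in \cite{dFD}. Finally, Lemma \ref{lem:wedge} is known: see \cite[Section 1]{ELM} for cylinders, and \cite[Remark 4.8]{FPP} for the observation that Reguera's curve selection lemma \cite{Reg} can be avoided on $\CC^2$. We include its proof for completeness.

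\section{Background and terminology}\label{sec:not}

In this section we fix the vocabulary concerning infinitely near points and arcs, and we state the three classical facts on which the proof depends. Infinitely near points are treated in detail in \cite[Chapter 3]{Casas}.
\medskip

A \emph{model} is a composition $\pi:S\to\CC^2$ of finitely many blow-ups of points over $0$. Its exceptional divisor is $Exc_S:=\pi^{-1}(0)$. By a \emph{point} we mean $0$ or a point of some $Exc_S$, with the usual identifications between models. We write $p\preceq q$ if $q$ is equal or infinitely near to $p$. Blowing up $p$ creates a prime divisor $E_p$, and each prime divisor $E$ comes in this way from a unique point $p_E$. The \emph{minimal model} of $E$ is obtained by blowing up the points $p\preceq p_E$.

A point is \emph{proximate} to $p$ if it lies on $E_p$ or on a strict transform of it. Every point other than $0$ is proximate to one or two points. It is called \emph{free} in the first case and \emph{satellite} in the second. A satellite point is determined by the two points to which it is proximate.

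\begin{defn}\label{def:comb}
Let $P(E,F)$ be the set of points $p$ such that $p\preceq p_E$ or $p\preceq p_F$. The pairs $(E,F)$ and $(E',F')$ have the same \emph{combinatorial type}, written $(E,F)\equiv(E',F')$, if some bijection $P(E,F)\to P(E',F')$ identifies the relations $\preceq$ and the proximity relations of the two sets, and sends $p_E$ to $p_{E'}$ and $p_F$ to $p_{F'}$.
\end{defn}

Thus the combinatorial type records the proximity relations of each of the two divisors and the number of points which they share, as in \cite[Section 2]{FPP}.

An \emph{arc} is a pair $\gamma=(x(t),y(t))$ of formal power series without constant terms. Its \emph{$k$-jet} $j_k\gamma\in\CC^{2k}$ is its truncation modulo $t^{k+1}$, which we also regard as a polynomial arc. The Zariski closed sets of arcs are those defined by polynomial equations in the coefficients.

A non-constant arc $\gamma$ has a unique lifting $\widetilde\gamma$ to each model. We say that $\gamma$ \emph{passes through} $p$ if $\widetilde\gamma(0)=p$ in a model containing $p$. We denote by $N_E$ the set of non-constant arcs passing through $p_E$, that is, whose lifting to the minimal model of $E$ meets $E$. An arc is \emph{transverse to $E$ in a model $T$} if its lifting to $T$ meets $E$ transversely at a smooth point of $Exc_T$. When $T$ is the minimal model of $E$, the set of such arcs is denoted by $\dot N_E$.

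As in \cite{ELM}, we work with the complex points of the arc space. Its scheme-theoretic points would give the same adjacencies. Indeed, a polynomial vanishes on $N_E$ exactly when its pull-back vanishes on a variety of jets based on $E$, and this can be tested on complex points.

A \emph{wedge} is a holomorphic germ $\alpha:(\CC^2_{s,t},0)\to(\CC^2,0)$ with $\alpha(s,0)=0$. Put $\alpha_s(t):=\alpha(s,t)$. Then $\alpha_0$ is its \emph{special arc}, and the $\alpha_s$ with $s\neq0$ small are its \emph{generic arcs}.

The first fact below consists of Chevalley's theorem and of curve selection in finite dimension. For the other two, see for instance \cite[Chapters II and III]{BHPV}.

\begin{fact}\label{fact:sel}
The image of a morphism of complex algebraic varieties is constructible. If $W\subset\CC^n$ is constructible and $c_0$ lies in its Zariski closure, then there is a holomorphic germ $s\mapsto c_s$ through $c_0$ such that $c_s\in W$ for $s\neq0$ small.
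\end{fact}

\begin{fact}[Elimination of indeterminacy]\label{fact:ind}
Let $\pi:S\to\CC^2$ be a model and let $\alpha:(\CC^2,0)\to(\CC^2,0)$ be holomorphic and non-constant. If $\Omega$ is a small ball around $0$, then there are a finite composition $\kappa:Z\to\Omega$ of blow-ups of points over $0$ and a holomorphic map $\phi:Z\to S$ with $\pi\circ\phi=\alpha\circ\kappa$. In particular, $\alpha$ lifts holomorphically to $S$ on $\Omega\setminus\{0\}$.
\end{fact}

\begin{fact}[Castelnuovo's criterion]\label{fact:cast}
A smooth rational curve of self-intersection $-1$ on a smooth complex surface, compact or not, is the exceptional curve of the blow-up of a point of a smooth complex surface.
\end{fact}

\section{Swaps of free points}\label{sec:swap}

In this section we introduce an elementary operation on points, divisors and arcs, and we show that it generates the relation $\equiv$.
\medskip

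Let $D$ be a prime divisor with minimal model $\pi:S\to\CC^2$, and let $a\neq b$ be free points of $D\subset S$. If $(x_1,y_1)$ are local coordinates at $p_D$, then:
\[ (u,v):=(x_1,\,y_1/x_1) \]
are coordinates on a neighborhood of $D\setminus\{\infty\}$, where $D$ is identified with $\CC\cup\{\infty\}$ by means of $v$. In this chart $D=\{u=0\}$. Choose $(x_1,y_1)$ so that $a,b\neq\infty$, and consider the translation:
\[ \theta:(S,a)\to(S,b),\qquad \theta(u,v)=(u,\,v+b-a). \]
As $a$ and $b$ are free, $\theta$ identifies the germs of $Exc_S$ at these two points. Since it lifts to blow-ups, it also identifies the points $p\succeq a$ with the points $p\succeq b$.

\begin{defn}\label{def:swap}
The \emph{swap} of $a$ and $b$, relative to the chosen coordinates, is the following involution $\sigma$.
\begin{itemize}
\item On points, $\sigma p:=\theta(p)$ if $p\succeq a$, $\sigma p:=\theta^{-1}(p)$ if $p\succeq b$, and $\sigma p:=p$ otherwise.
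\item On prime divisors, $\sigma E_p:=E_{\sigma p}$.
\item On non-constant arcs, $\sigma\gamma:=\pi\circ\theta\circ\widetilde\gamma$ if $\gamma$ passes through $a$, $\sigma\gamma:=\pi\circ\theta^{-1}\circ\widetilde\gamma$ if $\gamma$ passes through $b$, and $\sigma\gamma:=\gamma$ otherwise.
\end{itemize}
\end{defn}

The points $a$ and $b$ have the same predecessors, and $\theta$ preserves the exceptional divisor. Hence $\sigma$ respects $\preceq$ and proximity, so that $(\sigma E,\sigma F)\equiv(E,F)$. It sends convergent arcs to convergent arcs, and arcs passing through $p$ to arcs passing through $\sigma p$. Therefore:
\begin{equation}\label{eq:N}
\sigma(N_E)=N_{\sigma E}.
\end{equation}

\begin{lem}\label{lem:trans}
If $(E,F)\equiv(E',F')$, then a finite sequence of swaps transforms $(E,F)$ into $(E',F')$.
\end{lem}

\begin{proof}
List the elements of $P(E,F)$ as $p_0=0,p_1,\dots,p_n$, in an order compatible with $\preceq$, and let $p'_0,\dots,p'_n$ be the corresponding elements of $P(E',F')$. Suppose that the two lists first differ at the index $i$. Then $p_i$ and $p'_i$ have the same predecessors and are proximate to the same points. Being distinct, they are two free points of the same divisor $D$, in its minimal model. A swap of $p_i$ and $p'_i$ fixes each $p_j=p'_j$ with $j<i$, because neither $p_i\preceq p_j$ nor $p'_i\preceq p'_j$. After applying this swap to $(E,F)$, the lists agree up to the index $i$ included. We conclude by induction.
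\end{proof}

\section{Inclusions of maximal divisorial sets and swaps}\label{sec:arcs}

In this section we prove Theorem \ref{theo:main}. We first describe the convergent arcs of $\overline N_E$ in terms of wedges. Then we show that, for convergent arcs, the equality (\ref{eq:N}) extends to the closures.

\subsection{Maximal divisorial sets and wedges}

\begin{lem}\label{lem:wedge}
Let $E$ be a prime divisor.
\begin{enumerate}
\item If $E$ appears in a model $T$, then the convergent arcs transverse to $E$ in $T$ are dense in $\overline N_E$.
\item There is $k\geq1$ such that the condition $\gamma\in\overline N_E$ depends only on $j_k\gamma$.
\item A convergent arc lies in $\overline N_E$ if and only if it is the special arc of a wedge whose generic arcs lie in $N_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi:S\to\CC^2$ be the minimal model of $E$, with centers $p_0,\dots,p_n$.

(1) Take $\gamma\in N_E$ and $l\geq1$. In local coordinates at $\widetilde\gamma(0)\in S$ for which $E=\{u=0\}$, let $(u_l(t),v_l(t))$ be the $l$-jet of $\widetilde\gamma$. For small $\epsilon\neq0$, the convergent arc $\pi(u_l(t)+\epsilon t,\,v_l(t)+\epsilon)$ is transverse to $E$ in $T$, and its $l$-jet tends to $j_l\gamma$ as $\epsilon\to0$. Hence a polynomial which vanishes on all convergent transverse arcs vanishes at $\gamma$.

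(2) and (3). For $\gamma\in\dot N_E$, the multiplicity $m_i$ of the lifting of $\gamma$ at $p_i$ is the coefficient of $E$ in the total transform of $E_{p_i}$, so it does not depend on $\gamma$. In suitable coordinates, the blow-up of $p_i$ changes this lifting from $(x,y)$ to $(x,y/x)$, where $x$ has order $m_i$. Thus a congruence with this lifting modulo $t^l$, where $l>m_i$, gives a congruence modulo $t^{l-m_i}$ after the blow-up. Put $k:=1+\sum_i m_i$. If an arc has the same $k$-jet as $\gamma$, then its lifting to $S$ has the same $1$-jet as $\widetilde\gamma$, and so it lies in $\dot N_E$. Therefore:
\[ \dot N_E=j_k^{-1}(W),\qquad\text{where } W:=j_k(\dot N_E). \]
The set $W$ is constructible, being the image of the variety of $k$-jets of $S$ transverse to $E$ at a free point. By (1), we have $\overline N_E\subset j_k^{-1}(\overline W)$.

Conversely, let $\gamma$ be an arc with $c_0:=j_k\gamma\in\overline W$. Choose $c_s$ as in Fact \ref{fact:sel} and put:
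\[ \alpha_s(t):=\gamma(t)+c_s(t)-c_0(t). \]
Then $\alpha_s\in\dot N_E$ for small $s\neq0$, and letting $s\to0$ we get $\gamma\in\overline N_E$. This proves (2). If $\gamma$ is convergent, then $\alpha$ is a wedge, which proves the direct implication of (3). The converse follows again by letting $s\to0$.
\end{proof}

\subsection{Nash adjacency is invariant under swaps}

The core of the proof is the following statement about individual arcs:

\begin{theo}\label{theo:swap}
Let $\sigma$ be a swap and $E$ a prime divisor. If a non-constant convergent arc $\gamma$ lies in $\overline N_E$, then $\sigma\gamma$ lies in $\overline N_{\sigma E}$.
\end{theo}

\begin{proof}
We keep the notations $D,S,\pi,a,b,(u,v),\theta$ of Section \ref{sec:swap}.

If $p_E\preceq p_D$, then $\sigma E=E$. In this case the result is clear, because either $\sigma\gamma=\gamma$, or $\sigma\gamma$ passes through $p_D$ and hence through $p_E$. So we may assume that $p_E\succeq q$ for some point $q\in Exc_S$.

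By Lemma \ref{lem:wedge}, there is a wedge $\alpha$ with special arc $\gamma$ and generic arcs in $N_E$. Take $\kappa:Z\to\Omega$ and $\phi:Z\to S$ as in Fact \ref{fact:ind}, with at least one blow-up. This gives the left square below, from which we will construct the right one:
\[
\xymatrix{
Z\ar[r]^{\phi}\ar[d]_{\kappa} & S\ar[d]^{\pi} && Z'\ar[r]^{\tau\circ\phi}\ar[d]_{\kappa'} & S\ar[d]^{\pi}\\
\Omega\ar[r]^{\alpha} & \CC^2 && \Omega'\ar[r]^{\beta} & \CC^2
}
\]
Put $A:=\kappa^{-1}(0)$. Let $L_s$ and $L_t$ be the strict transforms of the $s$-axis and of the $t$-axis, and let $z_s$ and $z_t$ be the points where they meet $A$. The curve $K:=A\cup L_s\cup L_t$ has simple normal crossings, and it is contained in the curve $G:=\phi^{-1}(Exc_S)\cup L_t$.

Each component of $A$ is sent by $\phi$ either to a point or onto a component of $Exc_S$. Let $B\subset D$ be the finite set formed by $a$, $b$, $\infty$ and the points of $D$ of the following kinds:
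\begin{itemize}
\item satellite points;
\item images of components of $A$ contracted by $\phi$;
\item critical values of the restrictions of $\phi$ to the components of $A$ sent onto $D$;
\item images of singular points of $G$ lying on $A$.
\end{itemize}
In particular, $\phi(z_t)=\widetilde\gamma(0)$ and $\phi(z_s)=q$ do not belong to $D\setminus B$.

Let $z\in A$ be such that $\phi(z)\in D\setminus B$. Near $z$, the curve $A$ is smooth, it is the zero set of $u\circ\phi$, and $v\circ\phi$ restricts to a coordinate on it. Extracting a root of a unit, we find a reduced local equation $w$ of $A$ and an integer $e\geq1$ such that:
\begin{equation}\label{eq:local}
(w,\,v\circ\phi)\ \text{ are local coordinates at } z,\qquad u\circ\phi=w^e.
\end{equation}

\medskip
1. \emph{We realize the swap by a diffeomorphism.}
There is a compactly supported, orientation preserving diffeomorphism $h$ of $\CC$ which equals $v+b-a$ near $a$, equals $v+a-b$ near $b$, and is the identity near the other points of $B$. Indeed, take a circle through $a$ and $b$ which avoids the rest of $B$. Let $a(r)$ and $b(r)$, for $0\leq r\leq1$, parametrize its two arcs, from $a$ to $b$ and from $b$ to $a$ respectively. Let $\chi$ be a bump function with small support, equal to $1$ near $0$. Then we can take for $h$ the time-one map of the vector field:
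\[ \chi(v-a(r))\,a'(r)+\chi(v-b(r))\,b'(r). \]

Let $H$ be the support of $h$. It contains no satellite point, so for small $\epsilon$ the compact set $\{|u|\leq\epsilon,\ v\in H\}$ meets no component of $Exc_S$ other than $D$. Define:
\[ \tau(u,v):=(u,h(v)) \]
on this set, and let $\tau$ be the identity elsewhere. Then $\tau$ is a diffeomorphism of the neighborhood $S\setminus\{|u|=\epsilon,\ v\in H\}$ of $Exc_S$, and it preserves $Exc_S$. Its germ is $\theta$ at $a$, $\theta^{-1}$ at $b$, and the identity at every other point of $Exc_S$ outside $D\setminus B$. Hence, for every non-constant convergent arc $\eta$ with lifting $\widetilde\eta$ to $S$:
\begin{equation}\label{eq:tau}
\pi\circ\tau\circ\widetilde\eta=\sigma\eta\qquad\text{whenever }\ \widetilde\eta(0)\notin D\setminus B.
\end{equation}

\medskip
2. \emph{We make $\psi:=\tau\circ\phi$ holomorphic.}
The map $\psi$ is defined near $A$. Cover $A$ by small charts of the following two kinds, one around each point $z\in A$:
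\begin{enumerate}[(i)]
\item if $\phi(z)\notin D\setminus B$, a holomorphic chart of $Z$ on whose image by $\phi$ the map $\tau$ is holomorphic;
\item if $\phi(z)\in D\setminus B$, the chart $(w,v'):=(w,\,h\circ v\circ\phi)$, with $w$ as in (\ref{eq:local}).
\end{enumerate}
These are positively oriented $C^\infty$ charts of $Z$, and $\psi$ is holomorphic in each of them. In a chart of the second kind it is given by:
\[ \psi(w,v')=(w^e,v'), \]
which is a local biholomorphism outside $A$. So the transition from any of our charts to one of the second kind is holomorphic outside $A$. Being $C^\infty$, it satisfies the Cauchy--Riemann equations everywhere, and its inverse is then holomorphic too. Thus our charts define a new complex structure on an open neighborhood of $A$. We call this smooth complex surface $Z'$. The map $\psi:Z'\to S$ is holomorphic, and the complex structures of $Z$ and $Z'$ agree near $z_s$ and $z_t$.

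\medskip
3. \emph{We contract $A$.}
In a chart of the second kind, $K$ is defined by $w=0$. Hence $K\cap Z'$ is a complex curve with simple normal crossings in $Z'$, with the same dual graph as in $Z$. The components of $A$ are spheres, so they are still rational curves. Their self-intersections are unchanged, since they depend only on the underlying oriented manifold.

Undo the blow-ups of $\kappa$ one at a time. At each stage one contracts a rational $(-1)$-curve which meets one or two other components of the image of $K$, once each. Such a contraction preserves simple normal crossings, and its effect on the dual graph and on the self-intersections of the compact components depends only on these data. By Fact \ref{fact:cast} and induction, the same curves can be contracted in the same order in $Z'$. We get a map $\kappa':Z'\to\Omega'$ onto a smooth surface, which sends $A$ to a point $0'$, is biholomorphic elsewhere, and maps the germs of $L_s$ and $L_t$ isomorphically onto two smooth transversal curves.

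Choose coordinates $(s',t')$ at $0'$ for which these curves are the $s'$-axis and the $t'$-axis respectively, and such that $t'\circ\kappa'=t\circ\kappa$ on $L_t$. The holomorphic map $\pi\circ\psi$ sends $A\cup L_s$ to $0$. Therefore $\pi\circ\psi=\beta\circ\kappa'$, where $\beta$ is continuous, holomorphic outside $0'$, and zero on the $s'$-axis. By Riemann's extension theorem, $\beta$ is a wedge.

\medskip
4. \emph{We identify the arcs of $\beta$.}
The restriction of $\phi$ to $L_t$ is $\widetilde\gamma$. By (\ref{eq:tau}), the special arc of $\beta$ is $\pi\circ\tau\circ\widetilde\gamma=\sigma\gamma$.

Fix a small $s'\neq0$ and put $\delta(t'):=\kappa'^{-1}(s',t')$. This germ is transversal to $L_s$ at a point close to $z_s$ and different from it, so it is holomorphic in $Z$ as well as in $Z'$. Then $\kappa\circ\delta$ is transversal to the $s$-axis at a point $(s,0)$ with $s\neq0$ small. Near that point $\alpha$ vanishes only on the $s$-axis, so the arc $\eta:=\alpha\circ\kappa\circ\delta$ is non-constant. Moreover, by Fact \ref{fact:ind}, $\alpha$ lifts holomorphically near $(s,0)$ to the minimal model of $E$. This lifting sends $(s,0)$ into $E$, because $\alpha_s\in N_E$. Hence $\eta\in N_E$. The lifting of $\eta$ to $S$ is $\phi\circ\delta$ and has origin $q$, so (\ref{eq:tau}) and (\ref{eq:N}) give:
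\[ \beta_{s'}=\pi\circ\tau\circ\phi\circ\delta=\sigma\eta\in N_{\sigma E}. \]
By Lemma \ref{lem:wedge}, we conclude that $\sigma\gamma=\beta_0\in\overline N_{\sigma E}$.
\end{proof}

We can now prove the theorem of the introduction.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Assume that $\overline N_F\subset\overline N_E$, and let $\sigma$ be a swap. By (\ref{eq:N}), every convergent arc of $N_{\sigma F}$ has the form $\sigma\gamma$ with $\gamma\in N_F$ convergent. It lies in $\overline N_{\sigma E}$ by Theorem \ref{theo:swap}. These arcs are dense in $\overline N_{\sigma F}$ by Lemma \ref{lem:wedge}\,(1), so $\overline N_{\sigma F}\subset\overline N_{\sigma E}$. Lemma \ref{lem:trans} then gives $\overline N_{F'}\subset\overline N_{E'}$. The converse follows by symmetry.
\end{proof}

\subsection{A consequence of Theorem \ref{theo:swap}}

Theorem \ref{theo:main} is restated in \cite[Theorem 4.10]{FPP} in terms of the existence of a wedge, as in condition (b) below. The equivalence of the two formulations is imported there from \cite[Theorem A]{Bob}. Over a smooth point, it also follows from Theorem \ref{theo:swap}:

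\begin{cor}\label{cor:one}
Let $E$ and $F$ be prime divisors appearing in a model $T$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\overline N_F\subset\overline N_E$;
\item there is a wedge whose special arc is transverse to $F$ in $T$ and whose generic arcs lie in $N_E$;
\item $\overline N_E$ contains an arc transverse to $F$ in $T$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications $(a)\Rightarrow(b)\Rightarrow(c)$ follow from Lemma \ref{lem:wedge}\,(3).

Let $\gamma$ be an arc as in (c), and take $k$ as in Lemma \ref{lem:wedge}\,(2). Replacing the lifting of $\gamma$ to $T$ by its $k$-jet in local coordinates, we may assume that $\gamma$ is convergent. By Lemma \ref{lem:wedge}\,(1), it is enough to show that every convergent arc $\eta$ transverse to $F$ in $T$ lies in $\overline N_E$.

Let $q_1,q_2,\dots$ and $q'_1,q'_2,\dots$ be the successive points after $q_0:=p_F$ through which $\eta$ and $\gamma$ pass, respectively. All of them are free. None is blown up in the construction of $T$, so none is $\preceq p_E$. If the two sequences first differ at the index $i$, apply a swap $\sigma$ of $q_i$ and $q'_i$. It fixes $E$, so $\sigma\gamma\in\overline N_E$ by Theorem \ref{theo:swap}. The lifting of $\sigma\gamma$ is transversal to $E_{q_{i-1}}$ at $q_i$. As $q_1,\dots,q_i$ are free, $\sigma\gamma$ is again transverse to $F$ in $T$.

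After finitely many such steps, we may assume that $\gamma$ passes through $q_1,\dots,q_{k+1}$. The liftings of $\gamma$ and $\eta$ to $T$ then parametrize smooth curves with intersection number at least $k+1$. Hence $j_k\gamma=j_k\eta$ after a reparametrization of $\gamma$. Reparametrizations preserve $N_E$, and therefore $\overline N_E$, so $\eta\in\overline N_E$.
\end{proof}

\end{document}
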